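\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ln}[1]{\lVert #1\rVert_{L^2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\title{A Short Proof of Spike Recovery under Heavy-Tailed Noise\\ via Leaving Out Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a rank-one spike added to a symmetric noise matrix whose entries are independent, centered and of unit variance, with no condition on higher moments. Ding, Hopkins and Steurer proved that a delocalized spike can be estimated in polynomial time all the way down to the BBP threshold. Their proof combines an enumeration of intersecting pairs of self-avoiding walks, an approximation by color coding, and a rounding theorem from earlier work.

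We give a short, self-contained proof of their theorem. We split the coordinates into $O(\log n)$ random blocks and run a power iteration in which each block is updated from an iterate computed without it. The analysis is one induction on three second moments, and the output is a random column of the last iterate.
\end{abstract}

\section{Introduction}

The usual way to find a low-rank signal in a noisy matrix is principal component analysis (PCA). Its behavior under Gaussian noise is known precisely. Under heavy-tailed noise, a single large entry can capture the top eigenvector. The following model isolates this difficulty.

\begin{problem}[Generalized spiked Wigner model \cite{DHS20}]\label{prob}
Fix $\lambda>0$ and $x\in\R^n$ with $\|x\|=\sqrt n$. Let $W$ be a random symmetric $n\times n$ matrix whose entries $W_{ij}$, $i<j$, are independent and satisfy $\E W_{ij}=0$ and $\E W_{ij}^2=1$. Their laws are otherwise arbitrary, as is the diagonal. The task is to estimate $x$ from $Y=\lambda xx^\top+W$.
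\end{problem}

For Gaussian noise, the top eigenvector of $Y$ becomes correlated with $x$ when $\lambda\sqrt n$ passes $1$. This is the BBP transition \cite{BBP05,BN11}. Ding, Hopkins and Steurer \cite{DHS20} showed that another polynomial-time algorithm reaches the same threshold for all the noise distributions of Problem~\ref{prob}. Most of their proof is a study of the ways in which two self-avoiding walks can meet. This suggests a question.

\begin{quote}
\emph{Main Question: Can one reach the BBP threshold under a second moment assumption without analyzing how walks intersect?}
\end{quote}

\subsection{Our Contributions}

We answer this question with a new proof of the main theorem of \cite{DHS20} (Theorem~1.2 there), in the following form.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a randomized algorithm, using $n^{O(1/\delta^2)}$ arithmetic operations, with the following guarantee for all $n\ge n_0(\delta)$. If $\|x\|_\infty\le n^{1/2-\delta}$ and $\lambda\sqrt n\ge1+\delta$ in Problem~\ref{prob}, then on input $Y$ it returns a unit vector $\hat x$ with
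\[
\E\langle\hat x,x\rangle^2\ \ge\ \frac{\delta^2}{4}\,\|x\|^2 .
\]
\end{theorem}

The guarantee in \cite{DHS20} is $\E\langle\hat x,x\rangle^2\ge\delta^{O(1)}\|x\|^2\,\E\|\hat x\|^2$ in time $n^{\delta^{-O(1)}}$, under the same hypotheses. (That $n$ is large in terms of $\delta$ is implicit there, since the proof discards $o(1)$ terms.) The algorithm below does not need to know $\lambda$. The proof invokes no outside result beyond the triangle, Cauchy--Schwarz and Chebyshev inequalities.

\subsection{Our Techniques}

Throughout, we rescale by setting
\[
u=x/\sqrt n,\qquad \theta=\lambda\sqrt n,\qquad A=Y/\sqrt n=\theta uu^\top+W/\sqrt n .
\]
Suppose that every step of the power method could use fresh noise. Each step would then multiply the component along $u$ by $\theta$, while the noise would only preserve the mean square norm. For any $\theta>1$ the signal would emerge after logarithmically many steps. With one matrix, we can still make the noise fresh for one \emph{block} of rows at a time, by applying those rows to an iterate that has never seen them.

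\begin{definition}[Leave-a-block-out iteration]\label{def}
Let $V_1,\dots,V_K$ partition $[n]$, with empty blocks allowed, and let $D_c$ be the coordinate projection onto $V_c$. Fix an integer $1\le\ell<K$. For $0\le t\le\ell$, say that $S\subseteq[K]$ has \emph{depth} $t$ if $|S|=K-\ell+t$. Writing $S-c$ for $S\setminus\{c\}$, define
\[
P_S=\sum_{c\in S}D_c\quad\text{at depth }0,
\qquad\qquad
P_S=\sum_{c\in S}D_c\,A\,P_{S-c}\quad\text{at depths }1,\dots,\ell .
\]
The last iterate is $P=P_{[K]}$.
\end{definition}

\begin{algo}\label{alg}
Put each coordinate into one of $K$ blocks, independently and uniformly at random, and compute $P$. Choose a column of $P$ with probability proportional to its squared norm, and output it scaled to unit length. If $P=0$, output any unit vector.
\end{algo}

\textbf{Three second moments:} Independence expresses $\E\|P_S\|_F^2$ through the second moments of $P_{S-c}$ and $u^\top P_{S-c}$. The iterates are symmetric, so we may replace $u^\top P_{S-c}$ by $P_{S-c}u$. The same identity expresses $\E\|P_Su\|^2$ through the second moments of $P_{S-c}u$ and $u^\top P_{S-c}u$. It remains to control the scalar $u^\top P_Su$. The new noise in it is a sum of at most $K$ dependent terms, and we simply apply the triangle inequality. This costs a relative error of order $\sqrt{K/n}$ per step. For singleton blocks that would be fatal, but for $K=O(\log n)$ it is negligible. The same choice of $K$ leaves only polynomially many sets $S$.

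\textbf{Relationship to self-avoiding walks and color coding:} The entries of $P$ are sums over walks that visit no block twice. Self-avoiding walks were used for community detection by Massouli\'e \cite{Mas14}. Hopkins and Steurer \cite{HS17} measured the quality of such an estimator by its correlation with $uu^\top$ in mean square Frobenius norm, as we do, and evaluated it with the color coding of Alon, Yuster and Zwick \cite{AYZ95}. Definition~\ref{def} is a form of the color-coding dynamic program, with more colors than the walk has vertices, a variant known from \cite{HWZ08}. So the estimator is a close relative of the one in \cite{HS17,DHS20}, and our contribution is the analysis.

The proof in \cite{DHS20} has three stages. It bounds the variance of the sum over all self-avoiding walks, by classifying pairs of walks and averaging monomials in $x$ over each class (Lemmas~2.1--2.7 and Appendix~A.3 there). It then shows that an average over polynomially many colorings approximates this sum (Appendix~A.4). Finally it quotes a rounding theorem from \cite{HS17}. We analyze the dynamic program for a single coloring directly. One induction replaces the first stage, and the second disappears. For the third we use length-squared sampling \cite{FKV04}, whose analysis here takes two lines.

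\textbf{Relationship to the cavity method and non-backtracking walks:} Removing a coordinate to gain independence is the cavity method \cite{MPV87}. Chen and Tang \cite{CT21} study an iteration indexed by sets of removed vertices. They exploit the same independence of a row from the iterate it multiplies, and they point out that the linear case corresponds to the algorithms of \cite{HS17,DHS20}. Their results concern a fixed number of steps on a Gaussian matrix without a spike. Independence can also be obtained by splitting the entries among the steps \cite{FPV15}, at the price of a logarithmic factor. The non-backtracking matrix attains sharp thresholds through high-trace estimates \cite{BLM15,SM20}, under boundedness assumptions on the entries that Problem~\ref{prob} does not make.

\subsection{Organization}

Section~\ref{sec:fixed} analyzes the iteration for a fixed partition. Section~\ref{sec:finish} treats the rounding and the random partition, and completes the proof of Theorem~\ref{thm:main}.

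\section{Algorithm for the general spiked matrix model}

\subsection{Guarantee of the iteration for a fixed partition}\label{sec:fixed}

In this subsection the partition is deterministic. Call $\mu_c=\|D_cu\|^2$ the \emph{mass} of block $c$, and put $\nu_c=|V_c|/n$. Thus $\sum_c\mu_c=\sum_c\nu_c=1$. The main lemma is the following.

\begin{lemma}\label{lem:main}
Suppose that any $K-\ell$ blocks have total mass at least $\rho$, and that $\tau:=\rho\theta>1$. Put
\[
L=\frac1{\rho\,(1-\tau^{-2})},\qquad g=1+\sqrt{KL/n}.
\]
Then $\E\,u^\top Pu>0$ and
\[
\E\|P\|_F^2\ \le\ L^2\bigl(g^{2\ell}+n\tau^{-2\ell}\bigr)\bigl(\E\,u^\top Pu\bigr)^2 .
\]
\end{lemma}

Unrolling Definition~\ref{def} gives, for $S$ of depth $t$,
\[
P_S=\sum_{c_0,\dots,c_t\in S\text{ distinct}}D_{c_t}AD_{c_{t-1}}\cdots AD_{c_0}.
\]
Reversing a sequence transposes its term, so $P_S$ is symmetric. With $V_S=\bigcup_{c\in S}V_c$, the matrix $P_S$ vanishes outside $V_S\times V_S$. Its entries are multilinear polynomials in the $W_{ij}$ with $i<j$ and $i,j\in V_S$. In particular they have finite second moments.

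For a random scalar, vector or matrix $X$, write $\Ln X=(\E\|X\|_F^2)^{1/2}$. We follow one mean and three norms:
\[
m_S=\E\,u^\top P_Su,\qquad a_S=\Ln{u^\top P_Su},\qquad b_S=\Ln{P_Su}=\Ln{u^\top P_S},\qquad f_S=\Ln{P_S}.
\]

\begin{lemma}[One step]\label{lem:step}
For every $S$ of depth at least $1$,
\begin{align}
m_S&=\sum_{c\in S}\theta\mu_c\,m_{S-c},\label{eq:m}\\
a_S&\le\sum_{c\in S}\Bigl(\theta\mu_c\,a_{S-c}+\sqrt{\mu_c/n}\;b_{S-c}\Bigr),\label{eq:a}\\
b_S^2&=\sum_{c\in S}\Bigl(\theta^2\mu_c\,a_{S-c}^2+\nu_c\,b_{S-c}^2\Bigr),\label{eq:b}\\
f_S^2&=\sum_{c\in S}\Bigl(\theta^2\mu_c\,b_{S-c}^2+\nu_c\,f_{S-c}^2\Bigr).\label{eq:f}
\end{align}
\end{lemma}

\begin{proof}
Fix $c\in S$ and a deterministic vector $w$ supported on $V_c$. Let $X$ be either $P_{S-c}u$ or $P_{S-c}$. Its rows $X_j$ vanish for $j\in V_c$, so
\begin{equation}\label{eq:split}
w^\top AX=\theta\langle w,u\rangle\,u^\top X+N,
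\qquad\text{where}\quad
N=\frac1{\sqrt n}\sum_{i\in V_c,\ j\notin V_c}w_iW_{ij}X_j .
\end{equation}
The $W_{ij}$ in this sum belong to distinct unordered pairs, and they are jointly independent of $X$. Hence
\[
\E[N\mid X]=0\qquad\text{and}\qquad \Ln N^2=\|w\|^2\,\Ln X^2/n .
\]

We have $u^\top P_Su=\sum_{c\in S}(D_cu)^\top AP_{S-c}u$. Apply \eqref{eq:split} to each term with $w=D_cu$, for which $\langle w,u\rangle=\|w\|^2=\mu_c$. Taking expectations gives \eqref{eq:m}, and the triangle inequality in $L^2$ gives \eqref{eq:a}.

For $i\in V_c$, row $i$ of $P_Su$ is $e_i^\top AX$ with $X=P_{S-c}u$, and row $i$ of $P_S$ is $e_i^\top AX$ with $X=P_{S-c}$. The two terms in \eqref{eq:split} are orthogonal in $L^2$, so
\[
\Ln{e_i^\top AX}^2=\theta^2u_i^2\,\Ln{u^\top X}^2+\Ln X^2/n .
\]
Summing over $i\in V_c$ and $c\in S$ gives \eqref{eq:b} and \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
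At depth $0$ we have $m_S=\sum_{c\in S}\mu_c\ge\rho$. By \eqref{eq:m}, at depth $t$,
\[
m_S=\theta^t\sum_{c_0,\dots,c_t\in S\text{ distinct}}\mu_{c_0}\cdots\mu_{c_t}.
\]
Let $t\ge1$ and $c\in S$. Keep only the terms with $c_0,\dots,c_{t-1}\in S-c$, and sum over $c_t$ first. It ranges over $|S|-t=K-\ell$ blocks, whose total mass is at least $\rho$. Therefore
\[
m_S\ge\tau\,m_{S-c},
\]
and all the means are positive. Combining this inequality with \eqref{eq:m}, with $\sum_c\nu_c=1$, and with $\sum_c\sqrt{\mu_c}\le\sqrt K$, respectively, we get
\begin{equation}\label{eq:sums}
\sum_{c\in S}\theta^2\mu_c\,m_{S-c}^2\le\frac{m_S^2}{\rho},
\qquad
\sum_{c\in S}\nu_c\,m_{S-c}^2\le\frac{m_S^2}{\tau^2},
\qquad
\sum_{c\in S}\sqrt{\mu_c}\,m_{S-c}\le\sqrt K\,m_S .
\end{equation}

We now show by induction that every $S$ of depth $t$ satisfies
\[
\frac{a_S}{m_S}\le g^t,\qquad
\frac{b_S^2}{m_S^2}\le Lg^{2t},\qquad
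\frac{f_S^2}{m_S^2}\le L^2\bigl(g^{2t}+n\tau^{-2t}\bigr).
\]
At depth $0$ this holds because $a_S=b_S^2=m_S\ge\rho\ge1/L$ and $f_S^2\le n$. For $t\ge1$, insert the bounds for depth $t-1$ into \eqref{eq:a}--\eqref{eq:f}, and use \eqref{eq:m} and \eqref{eq:sums}. Since $1/\rho+L/\tau^2=L$, the result is
\begin{align*}
a_S/m_S&\le g^{t-1}\bigl(1+\sqrt{KL/n}\bigr)=g^t,\\
b_S^2/m_S^2&\le g^{2t-2}\bigl(1/\rho+L/\tau^2\bigr)\le Lg^{2t},\\
f_S^2/m_S^2&\le Lg^{2t-2}\bigl(1/\rho+L/\tau^2\bigr)+L^2n\tau^{-2t}\le L^2\bigl(g^{2t}+n\tau^{-2t}\bigr).
\end{align*}
The lemma is the third bound for $S=[K]$.
\end{proof}

\subsection{Rounding and proof of the main theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\|x\|_\infty\ge1$, we may assume $\delta\le1/2$. Run Algorithm~\ref{alg} with
\[
\ell=\lceil\log_{1+\delta/2}n\rceil,\qquad K=\lceil8\ell/\delta\rceil=O(\delta^{-2}\log n).
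\]
There are at most $2^K=n^{O(1/\delta^2)}$ matrices $P_S$, and each costs $O(Kn^3)$ operations.

\emph{Rounding.} Fix the partition. If $P\ne0$, then
\[
\E\bigl[\langle\hat x,u\rangle^2\bigm|P\bigr]=\sum_j\frac{(u^\top Pe_j)^2}{\|P\|_F^2}\ \ge\ \frac{(u^\top Pu)^2}{\|P\|_F^2}.
\]
Thus $|u^\top Pu|\le\|P\|_F\,\E[\langle\hat x,u\rangle^2\mid P]^{1/2}$, also when $P=0$. By Cauchy--Schwarz, for any partition to which Lemma~\ref{lem:main} applies,
\[
\E\langle\hat x,u\rangle^2\ \ge\ \frac{(\E\,u^\top Pu)^2}{\E\|P\|_F^2}\ \ge\ \frac1{L^2(g^{2\ell}+n\tau^{-2\ell})}.
\]

\emph{The random partition.} Each $\mu_c$ has mean $1/K$ and variance at most $\sum_iu_i^4/K\le\|u\|_\infty^2/K$. By Chebyshev's inequality and a union bound, all masses are at most $2/K$ with probability at least $1-K^2\|u\|_\infty^2$. In that event any $K-\ell$ blocks have total mass at least $\rho:=1-2\ell/K$. The partition is independent of $W$. So, provided $\tau=\rho\theta>1$,
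\begin{equation}\label{eq:final}
\E\langle\hat x,u\rangle^2\ \ge\ \frac1{L^2}\cdot\frac{1-K^2\|u\|_\infty^2}{g^{2\ell}+n\tau^{-2\ell}} .
\end{equation}

\emph{The parameters.} We have $\rho\ge1-\delta/4$, so $\tau\ge(1-\delta/4)(1+\delta)\ge1+\delta/2$. Then $\tau^2\ge1+\delta$ and
\[
\frac1L\ \ge\ \Bigl(1-\frac\delta4\Bigr)\frac{\delta}{1+\delta}\ \ge\ \frac{7\delta}{12}.
\]
Moreover $K^2\|u\|_\infty^2\le K^2n^{-2\delta}$, $\ n\tau^{-2\ell}\le1/n$, and $1\le g^{2\ell}\le\exp(2\ell\sqrt{KL/n})$. As $\ell$ and $K$ are $O_\delta(\log n)$, the second factor in \eqref{eq:final} tends to $1$ at a rate depending only on $\delta$. Since $(7/12)^2>1/4$, the theorem follows.
\end{proof}

\textbf{Remark:} It is noted in \cite{DHS20} that the correlation tends to $1$ when $\lambda\sqrt n\to\infty$. This also follows from \eqref{eq:final}, which holds for any $\ell$ and $K$ with $\tau>1$. Given a lower bound $\theta\ge\theta_n\to\infty$, take $\ell=\lceil\log n/\log\theta_n\rceil$ and $K=\lceil\log n\rceil$. Then $\rho$, $L$ and $g^{2\ell}$ tend to $1$. Eventually $\tau^2\ge\theta_n^{3/2}$, so $n\tau^{-2\ell}\le n^{-1/2}$. Hence $\E\langle\hat x,u\rangle^2\to1$, in polynomial time.

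\section{Conclusion}

In \cite{HS17,DHS20}, a random coloring is a device for evaluating an estimator whose variance has already been bounded. We have seen that the coloring also supplies the independence needed to bound the variance, which leaves no combinatorial work to do. Delocalization of $x$ enters only through the term $K^2\|u\|_\infty^2$ in \eqref{eq:final}, so the weaker condition $\|x\|_\infty=o(\sqrt n/\log n)$ suffices.

We have not treated the extensions to spiked tensors in \cite{DHS20}, and it would be interesting to know whether they admit a similar induction. It is also natural to ask for an equally short analysis of an algorithm whose running time has an exponent independent of $\delta$.

\end{document}
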